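\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\textnew}[1]{\textit{\textbf{#1}}}
\newcommand{\F}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\DKK}{\mathsf{DKK}}
\newcommand{\DKKred}{\mathsf{DKK}_{\rm red}}
\newcommand{\gfan}{\pmb g\mathsf{fan}}
\newcommand{\Cycles}{\mathsf{Cycles}}
\newcommand{\sources}{\mathsf{sources}}
\newcommand{\bdd}{\widehat{\F}}
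\newcommand{\vflows}{\F_{\mathbf 0}^{\circlearrowleft}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spann}{span}

\title[Strands on graphs with cycles]{Strands on graphs with cycles: flow cones, $g$-vector fans, and the mutoperhedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abram, Bastidas, Dequ\^ene, Morales, Park, and Thomas proved that the flow cone of a graph with a cyclic ample framing has a unimodular triangulation, that its maximal cones are counted by certain integer flows, and that the reduced triangulation is a slice of a $g$-vector fan. We give short direct proofs. Each edge is split into parallel strands, and the strands are joined in order at each vertex. This yields the triangulation and the volume formula without any reduction to acyclic graphs. The $g$-vector statement then needs only the fact that $g$-vector cones form a fan.

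As an application, a single count of flows gives the volume formula for nested cycles and shows that the mutoperhedron has the $f$-vector of the permutohedron.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Flows and quiver representations both start from a directed graph, and they turn out to produce some of the same fans. Von Bell, Braun, Bruegge, Hanely, Peterson, Serhiyenko, and Yip \cite{Kentucky} discovered this for acyclic graphs. Abram, Bastidas, Dequ\^ene, Morales, Park, and Thomas \cite{ABD} extended the connection to a class of graphs with cycles. The purpose of this paper is to prove their result more simply.

We first describe the two sides informally. Let $H$ be a directed graph with red and blue edges, such that each internal vertex has one incoming and one outgoing edge of each colour, and every cycle is monochromatic. Such a colouring is a \textnew{cyclic ample framing}. The nonnegative balanced flows form a cone $\F^+(H)$. It is generated by \textnew{routes}, which are the cycles and the paths from a source to a sink. A set of routes of which no two cross is a \textnew{clique}.

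On the algebraic side, reversing the blue edges turns $H$ into a locally gentle quiver $(Q_H,R_H)$. This quiver has a $g$-vector fan, by Adachi--Iyama--Reiten \cite{AIR} and Aoki--Yurikusa \cite{AY}.

The central result of \cite{ABD} has three parts, stated below as Theorems~\ref{i:tri}, \ref{i:vol}, and~\ref{i:g}. For each, we indicate what is simplified and where the ideas come from.

\subsection{Triangulations of flow cones}

\begin{theorem}[Theorem~\ref{t:tri}]\label{i:tri}
The cones spanned by the cliques of $H$ form a unimodular triangulation $\DKK(H)$ of $\F^+(H)$.
\end{theorem}

The proof in \cite{ABD} deletes an edge from each cycle and applies the theorem of Danilov, Karzanov, and Koshevoy \cite{DKK}. Berggren \cite{Ber26} has since proved a more general subdivision theorem, by reduction to his theory of flows on gentle algebras \cite{Ber25}. We work on $H$ itself and use neither result. We draw an integer flow as parallel strands and join them in order at each vertex. This matching is not new: forms of it underlie \cite{DKK}, the flow algorithm of \cite{Ber25}, and Carroll's up-and-down graphs \cite{Car}. What makes it effective here is that a strand keeps its position as long as it keeps its colour. A strand that goes around a cycle therefore closes up.

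\subsection{Cyclic volume integer flows}

Postnikov--Stanley \cite{PS} and Baldoni--Vergne \cite{BV} expressed the volume of an acyclic flow polytope as a number of integer flows. In \cite{ABD}, the polytope is replaced by a \textnew{flow complex} $\bdd(H)$, and the integer flows by a set $\vflows(H)$ of \textnew{cyclic volume integer flows}.

\begin{theorem}[Theorem~\ref{t:vol}]\label{i:vol}
If $H$ has no loops, then counting prefixes of routes is a bijection from the maximal cliques to $\vflows(H)$, and $\vol\bdd(H)=\#\vflows(H)$.
\end{theorem}

Loops have to be excluded here; see Remark~\ref{r:loops}. The proof in \cite{ABD} rests on the acyclic bijection of M\'esz\'aros, Morales, and Striker \cite{MMS}. We use their prefix statistic but not their theorem. The inverse map is the same strand construction, with one strand allowed to fork at each vertex. In the acyclic case these forks are the noncrossing bipartite trees of \cite{PS,MM} and the groves of \cite{GHY}.

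\subsection{A slice of the $g$-vector fan}

Dividing $\DKK(H)$ by the span of the monochromatic routes gives a fan $\DKKred(H)$. Let $W_H$ be the space of real vectors, indexed by the internal vertices, whose coordinates sum to zero on every cycle.

\begin{theorem}[Theorem~\ref{t:g}]\label{i:g}
The cones of $\gfan(Q_H,R_H)$ contained in $W_H$ form a complete fan in $W_H$, which is linearly isomorphic to $\DKKred(H)$.
\end{theorem}

The proof in \cite{ABD} compares several algebras and describes all their $\tau$-rigid modules. We only check that compatible routes give compatible two-term complexes. This is one direction of the kissing criterion of \cite{BDMTY,PPP}, and we prove it by a short computation of the kind found in \cite{ALP}. The completeness of $\DKKred(H)$ supplies the converse. For acyclic $H$, we recover the linear isomorphism of \cite[Theorem 1.1]{ABD}, also found in \cite{Ber25}.

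\subsection{Nested cycles and the mutoperhedron}

Let $H_{c,p}$ be the graph of $c$ nested $p$-cycles. The \textnew{mutoperhedron} $\mathcal M_c$ of \cite{ABD} is a polytope with normal fan $\DKKred(H_{c,2})$.

\begin{theorem}[Theorems~\ref{t:nested} and~\ref{t:muto}]
The flow complex of $H_{c,p}$ has volume $\binom{(c+1)(p-1)}{p-1,\dots,p-1}$. The face numbers of $\mathcal M_c$ are those of the permutohedron $\Pi_{c+1}$, although the two polytopes have different combinatorial types when $c\ge3$.
\end{theorem}

In \cite{ABD}, the volume comes from a bijection with barred words, and the face numbers from two bijections between multisets of arc diagrams. We keep their idea of counting multisets of routes, but count these directly as flows. One identity then replaces all three bijections, and it also gives the $h$-vector for every $p$.

The results of \cite{ABD} on arbitrary locally gentle quivers, shard polytopes, and the cyclohedron are neither used nor reproved here.

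\subsection*{Outline}
Section~\ref{s:bg} fixes notation. Section~\ref{s:tri} introduces strands and constructs the triangulation. Sections~\ref{s:vol} and~\ref{s:g}, which are independent of each other, treat the volume and the $g$-vector fan. Sections~\ref{s:nested} and~\ref{s:muto} contain the applications.

\section{Background on directed graphs and flows}\label{s:bg}

\subsection{Routes and cliques}

Let $H=(V,E)$ be a finite directed graph whose sources and sinks have degree one. The remaining vertices are \textnew{internal} and form the set $V_0$. All walks are directed. A \textnew{cycle} is a closed walk that repeats no vertex, and $\Cycles$ is the set of cycles. Any walk that visits a vertex twice contains a cycle as a consecutive subwalk.

\begin{definition}[\cite{ABD}]
A \textnew{cyclic ample framing} colours each edge red or blue, so that every internal vertex has exactly one incoming and one outgoing edge of each colour, and every cycle is monochromatic.
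\end{definition}

Fix such a framing. A \textnew{good route} is a walk from a source to a sink that repeats no vertex. A \textnew{route} is a good route or a cycle, so there are finitely many routes.

Two routes \textnew{cross} if they have a common subwalk, possibly a single vertex, that one enters by a red edge and leaves by a blue edge, while the other enters by blue and leaves by red. Otherwise they are \textnew{compatible}. A \textnew{clique} is a set of pairwise compatible routes.

A walk from or to a given vertex is determined by its sequence of colours. Hence the monochromatic routes partition $E$. They cross nothing, whereas a route that changes colour at $v$ crosses any walk making the opposite change at $v$. We call the monochromatic routes \textnew{exceptional} and write $\cE$ for the set of them. Note that $\Cycles\subseteq\cE$.

The \textnew{past} of a route at a vertex $v$ is the word of colours read backwards along the route from $v$. Its \textnew{future} is the word read forwards. For a cycle, both words are infinite and constant. Since colours determine walks, two distinct pasts (or futures) at $v$ differ in some letter. We order them lexicographically, with red before blue.

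\begin{lemma}\label{l:sort}
Let $\rho,\rho'$ be compatible routes through $v$. If $\rho$ has a strictly smaller past than $\rho'$, then it has a weakly smaller future.
\end{lemma}

\begin{proof}
Otherwise the routes cross along their maximal common subwalk through $v$.
\end{proof}

\subsection{Flows}

A \textnew{flow} is a function $f:E\to\RR$. Its \textnew{netflow} at a vertex is the outflow minus the inflow, and $f$ is \textnew{balanced} if this is zero at all internal vertices. Let $\F(H)$ be the space of balanced flows and $\F^+(H)$ the cone of nonnegative ones. We write $\one_\rho$ for the indicator flow of a route $\rho$, and $\sigma_K$ for the cone spanned by the $\one_\rho$ with $\rho$ in a clique $K$. The constant flow $1=\sum_{\rho\in\cE}\one_\rho$ is balanced, so $\F^+(H)$ spans $\F(H)$. A cone is \textnew{unimodular} if its generators are a $\ZZ$-basis of the integer points in its linear span.

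\section{Strands and a DKK-like triangulation}\label{s:tri}

\subsection{Diagrams}

We define diagrams for two kinds of flows. The second kind is needed only in Section~\ref{s:vol}.

\begin{definition}
Let $n:E\to\NN$ be either balanced, or everywhere positive with netflow $0$ or $1$ at each internal vertex. The \textnew{diagram} of $n$ has $n(e)$ \textnew{strands} on each edge $e$, ordered from bottom to top. At an internal vertex, pile the incoming strands into one \textnew{stack}, with the red strands below the blue ones. Attach the outgoing red strands, in order, to the lowest strands of the stack. Attach the outgoing blue strands, in order, to the highest.
\end{definition}

Each outgoing strand has one predecessor. Each incoming strand has one successor, except that at a vertex of netflow $1$ exactly one strand \textnew{forks} and has two. A \textnew{ring} is a closed sequence of successive strands running once around a cycle. A \textnew{thread} is a ring or a sequence of successive strands from a source to a sink.

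\begin{lemma}\label{l:threads}
Each cycle $C$ carries exactly $\min_{e\in C}n(e)$ rings. If no ring forks, then every strand lies on a thread, and the threads trace pairwise compatible routes.
\end{lemma}

\begin{proof}
Number the strands of a red edge from the bottom and those of a blue edge from the top. A successor of the same colour has the same number. Hence successive strands that run once around $C$ always form a ring, and there is one ring for each number up to $\min_C n$.

No other strand leads into a ring, since predecessors are unique. If no ring forks, none leads out of one either. So when we extend a strand outside the rings in both directions, we never repeat a vertex, and we obtain a good route.

Suppose two threads enter a common subwalk, the first by a red edge and the second by a blue edge. The first is then strictly lower in the stack, and it stays strictly lower along the subwalk. But a strand with a blue successor is never strictly below a strand with a red successor. So the threads do not cross.
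\end{proof}

\begin{example}
Take a red $2$-cycle through $a$ and $b$, with a blue edge entering and a blue edge leaving each of them. Send two units in at $a$, one out at $a$, and one out at $b$. Put two units on $a\to b$ and one on $b\to a$. The stack at $a$ has three strands. The lowest is on a ring, the middle one exits at $b$, and the highest exits at $a$.
\end{example}

\subsection{The triangulation}

\begin{proposition}\label{p:dec}
Every integer flow $f\in\F^+(H)$ is the sum of a unique multiset of pairwise compatible routes. Each cycle $C$ has multiplicity $\min_C f$ in this multiset.
\end{proposition}

\begin{proof}
The diagram of $f$ has no forks, so its threads partition the strands. By Lemma~\ref{l:threads}, they form such a multiset.

Conversely, take any such multiset and number its members. At each vertex, order the members passing through it by past, then by future, then by number. By Lemma~\ref{l:sort}, both pasts and futures weakly increase in this order. Thus the members arriving by the red edge come first, and so do those leaving by the red edge. The members on an edge $e$ are ordered in the same way at both ends of $e$, because crossing $e$ only moves one common letter from their futures to their pasts. Regarded as strands, the members therefore form the diagram of $f$, and they are its threads.
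\end{proof}

\begin{theorem}\label{t:tri}
The cones $\sigma_K$, for $K$ a clique, form a unimodular triangulation $\DKK(H)$ of $\F^+(H)$.
\end{theorem}

\begin{proof}
Clearing denominators in Proposition~\ref{p:dec}, each rational point of $\F^+(H)$ is a positive rational combination of a clique in exactly one way. The finitely many closed cones $\sigma_K$ therefore cover $\F^+(H)$. A linear dependence within a clique could be taken rational, and its positive and negative parts would contradict uniqueness. So each $\sigma_K$ is simplicial. By uniqueness again, the rational cones $\sigma_K\cap\sigma_L$ and $\sigma_{K\cap L}$ have the same rational points, so they are equal.

Finally, let $x$ be an integer point in the span of $\sigma_K$. For a large integer $N$, the flow $x+N\sum_{\rho\in K}\one_\rho$ is an integer point of $\sigma_K$. Its coefficients are integers by Proposition~\ref{p:dec}, and hence so are those of $x$.
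\end{proof}

By scaling and continuity, every $f=\sum_{\rho\in K}a_\rho\one_\rho$ in $\sigma_K$ satisfies
\begin{equation}\label{e:min}
a_C=\min_{e\in C}f(e)\qquad\text{for all }C\in\Cycles,
\end{equation}
where $a_C=0$ if $C\notin K$. In particular, the good routes of a clique miss an edge of every cycle. So our triangulation is the one that \cite{ABD} describes by deleting such edges.

Let $\DKKred(H)$ be the image of $\DKK(H)$ in $\F(H)/\spann(\cE)$.

\begin{corollary}\label{c:red}
$\DKKred(H)$ is a complete simplicial fan. Its $j$-dimensional cones correspond to the cliques of $j$ non-exceptional routes.
\end{corollary}

\begin{proof}
Adding a constant makes any flow nonnegative, so every class is a positive combination of a clique of non-exceptional routes. Given two such expressions, add exceptional routes to both to obtain two decompositions of one flow. These agree by Theorem~\ref{t:tri}.
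\end{proof}

\section{Cyclic volume integer flows}\label{s:vol}

In this section, $H$ has no loops.

\begin{definition}[\cite{ABD}]
A \textnew{cyclic volume integer flow} is a flow $g:E\to\NN$ that vanishes on the edges leaving sources and on exactly one edge $e_C$ of each cycle $C$, with netflow $0$ at the tails of the $e_C$ and netflow $1$ at all other internal vertices. These flows form the set $\vflows(H)$. The \textnew{flow complex} $\bdd(H)$ consists of the $f\in\F^+(H)$ for which the total flow out of the sources plus $\sum_C\min_C f$ equals $1$.
\end{definition}

\begin{lemma}\label{l:alt}
Every edge of a cycle $C$ lies on a good route that uses no other edge of $C$. Moreover, $d:=\dim\F(H)$ equals $\#V_0+\#\sources$.
\end{lemma}

\begin{proof}
Extend any edge in both directions, changing colour at every vertex. A repeated vertex would give a two-coloured cycle, so we obtain a good route. If this route left a cycle $C$ and later returned to it, the excursion and an arc of $C$ would also form a two-coloured cycle. This proves the first claim.

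In particular, each internal vertex $v$ has a path to a sink. The indicator flow of this path is unbalanced only at $v$, so the balance equations are independent. Hence $d=\#E-\#V_0$, and counting tails gives $\#E=2\#V_0+\#\sources$.
\end{proof}

For a clique $K$, let $n_K(e)$ be the number of distinct pasts, at the head of $e$, of the routes of $K$ through $e$. This is the prefix count of \cite{MMS,ABD}.

Call a positive integer flow $n$ \textnew{admissible} if it equals $1$ on the edges leaving sources, it has netflow $0$ or $1$ at every internal vertex, and each cycle carries exactly one ring, which does not fork. The ring is the lowest or highest strand of every stack it meets. So the last condition says that
\begin{equation}\label{e:adm}
\text{each cycle has an edge with $n(e)=1$, and the netflow is $0$ at the tail of every such edge.}
\end{equation}
Let $z(n)$ be the number of internal vertices of netflow $0$.

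\begin{lemma}\label{l:adm}
The map $K\mapsto n_K$ is a bijection from the cliques containing $\cE$ to the admissible flows, and $\#K=d+\#\Cycles-z(n_K)$.
\end{lemma}

\begin{proof}
Let $K\supseteq\cE$ be a clique. Then $n_K$ is positive and equals $1$ on the edges leaving sources. Use the pasts counted by $n_K(e)$, in order, as the strands on $e$. The stack at $v$ then lists all pasts at $v$ in order. By Lemma~\ref{l:sort}, those continued by the red edge are the lowest, those continued by the blue edge are the highest, and at most one is continued both ways. So $n_K$ has netflow $0$ or $1$, and we have drawn its diagram. A strand on a ring has an infinite past, which only a cycle has. Hence each cycle has one ring and no ring forks. Thus $n_K$ is admissible, and $K$ is recovered from its threads.

Conversely, let $n$ be admissible. By Lemma~\ref{l:threads}, its threads cover all strands and trace a clique $K$. The lowest red and highest blue strands show that $K\supseteq\cE$. Two strands on one edge have different pasts. Otherwise, tracing them backwards would give two strands on an edge leaving a source, or two rings on a cycle. Hence $n_K=n$.

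The good routes of $K$ correspond to the strands entering sinks. Summing netflows, there are $\#\sources+\#V_0-z(n)=d-z(n)$ of these.
\end{proof}

\begin{theorem}\label{t:vol}
The map $K\mapsto n_K-1$ is a bijection from the maximal cliques of $H$ to $\vflows(H)$. The normalized volume of $\bdd(H)$ is $\#\vflows(H)$.
\end{theorem}

\begin{proof}
Maximal cliques contain $\cE$, and by Theorem~\ref{t:tri} they are the cliques with $d$ elements. Adding $1$ to a flow changes no internal netflow. So if $g\in\vflows(H)$, then $g+1$ is admissible by \eqref{e:adm}, and $z(g+1)\le\#\Cycles$. By Lemma~\ref{l:adm}, $g+1=n_K$ for a unique clique $K\supseteq\cE$, and $\#K\ge d$. Thus $K$ is maximal.

Conversely, let $K$ be maximal, so that $z(n_K)=\#\Cycles$. Suppose $n_K=1$ on two edges $e,e'$ of a cycle $C$. Then $C$ is the only route of $K$ through either edge. So $f(e)=f(e')$ on the span of $\sigma_K$, which is $\F(H)$, contradicting Lemma~\ref{l:alt}. Each cycle $C$ therefore has a unique edge $e_C$ with $n_K(e_C)=1$.

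These edges have distinct tails. Indeed, if $e_C$ and $e_{C'}$ both left $v$, only two strands would leave $v$. Then $n_K$ would also equal $1$ on the edge of $C$ entering $v$. By \eqref{e:adm}, the tails are therefore all of the $\#\Cycles$ internal vertices of netflow $0$. Hence $n_K-1\in\vflows(H)$.

By \eqref{e:min}, the equation defining $\bdd(H)$ reads $\sum_\rho a_\rho=1$ on each cone $\sigma_K$. So $\bdd(H)$ is triangulated by unimodular simplices, one for each maximal clique.
\end{proof}

\begin{remark}\label{r:loops}
The formula can fail when loops are allowed. Take a blue $2$-cycle through $v$ and $w$, a red loop at $v$, and a red path from a source through $w$ to a sink. The flow complex is a unimodular triangle. However, $\vflows(H)$ is empty: netflow $0$ at $v$ forces equal values on the two blue edges, exactly one of which must vanish.
\end{remark}

\section{Connection to complete gentle algebras}\label{s:g}

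\subsection{The algebra and its fan}

The quiver $Q_H$ has vertex set $V_0$. Its arrows are the red edges and the reversed blue edges between internal vertices. The relations $R_H$ are the two-coloured paths of length two. Let $\Lambda$ be the completed path algebra modulo these relations, over an algebraically closed field. Let $J$ be the ideal generated by the cycles of $H$, read as paths of $Q_H$ from any base point. Then $\Lambda/J$ has a basis consisting of the lazy paths and the monochromatic paths that repeat no vertex.

Following \cite[Proposition 7.9]{AY}, the fan $\gfan(Q_H,R_H)$ is defined in \cite[\S3.10]{ABD} as the $g$-vector fan of a certain finite-dimensional quotient $A=\Lambda/I$ with $I\subseteq J$. Our argument applies to any such $A$.

Write $P_v=e_vA$. Maps $P_w\to P_v$ are spanned by the paths from $v$ to $w$, and they compose by concatenation. A two-term complex $X=(X^{-1}\to X^0)$ of finitely generated projectives has \textnew{$g$-vector} $[X^0]-[X^{-1}]\in\ZZ^{V_0}$. We use one general fact.

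\begin{theorem}[{\cite[Theorems 3.2 and 5.1]{AIR}, \cite[Theorem 1.9]{DIJ}}]\label{t:fan}
Consider the families of pairwise non-isomorphic indecomposable two-term complexes $X_i$ such that $\Hom(X_i,X_j[1])=0$ in the homotopy category for all $i,j$. The cones spanned by the $g$-vectors of these families form a simplicial fan, the $g$-vector fan $\gfan(A)$.
\end{theorem}

\subsection{A slice of the $g$-vector fan}

On $\F(H)$, the linear map of \cite{ABD,Ber25} can be written as
\[
\phi(f)_v=f(\text{red edge out of }v)-f(\text{red edge into }v)
=f(\text{blue edge into }v)-f(\text{blue edge out of }v).
\]
Recall that $W_H=\{x\in\RR^{V_0} : \sum_{v\in C}x_v=0\text{ for all }C\in\Cycles\}$.

\begin{lemma}\label{l:phi}
The map $\phi$ induces an isomorphism $\F(H)/\spann(\cE)\to W_H$.
\end{lemma}

\begin{proof}
The equation $\phi(f)=x$ prescribes the increments of $f$ along each exceptional route. It is solvable exactly when these sum to zero on every cycle. The solution is unique up to a constant on each exceptional route.
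\end{proof}

Let $\rho$ be a non-exceptional route. It \textnew{turns} wherever it changes colour: at a \textnew{peak} from blue to red, and at a \textnew{valley} from red to blue. The turns cut $\rho$ into monochromatic \textnew{segments}. A segment between two turns is a path of $Q_H$ from a peak to a valley. The first and last segments count as $0$ in $A$. Define
\[
X_\rho=\Bigl(\bigoplus_{w\text{ valley}}P_w\xrightarrow{\ \partial_\rho\ }\bigoplus_{p\text{ peak}}P_p\Bigr),
\]
where the $(p,w)$ entry of $\partial_\rho$ is the segment joining $p$ and $w$, or $0$ if there is none. The $g$-vector of $X_\rho$ is $\phi(\one_\rho)$.

\begin{lemma}\label{l:rigid}
Each $X_\rho$ is indecomposable. If $\rho$ and $\rho'$ are compatible non-exceptional routes, possibly equal, then $\Hom(X_\rho,X_{\rho'}[1])=0$.
\end{lemma}

\begin{proof}
Since $\rho$ repeats no vertex, an endomorphism $(\alpha,\beta)$ of $X_\rho$ is given, modulo the radical, by a scalar $\lambda_v$ at each turn $v$. Let $s$ be a segment from $p$ to $w$. Compare the coefficients of $s$ in the $(p,w)$ entry of $\alpha\partial_\rho=\partial_\rho\beta$, working in $\Lambda/J$. The other segments at $p$ and $w$ have the other colour, so we get $\lambda_p=\lambda_w$. Every endomorphism is therefore a scalar plus a nilpotent. As $X_\rho$ has nonzero $g$-vector, it is indecomposable in the homotopy category.

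The space $\Hom(X_\rho,X_{\rho'}[1])$ is spanned by the paths from a peak of $\rho'$ to a valley of $\rho$. The following maps are null-homotopic:
\begin{enumerate}
\item[(i)] $rs+rt$, where $s,t$ are the two segments at a peak of $\rho$, and $r$ is a path to that peak from a peak of $\rho'$;
\item[(ii)] $s'r+t'r$, where $s',t'$ are the two segments at a valley of $\rho'$, and $r$ is a path from that valley to a valley of $\rho$.
\end{enumerate}
Call a path $q$ from a peak $p$ of $\rho'$ to a valley $w$ of $\rho$ \emph{essential} if it is not null-homotopic. Suppose such a path exists. It is not lazy, since then the routes would cross at $p=w$. So it has a colour. Let $s$ be the segment of $\rho$ at $w$ with this colour. One of $q$ and $s$ contains the other. If $q=rs$ with $r$ not lazy, then $rt=0$, and $q$ is null-homotopic by (i). So $q$ lies in $\rho$. In the same way, (ii) shows that $q$ lies in $\rho'$. Thus \emph{every essential path is a common subwalk of $\rho$ and $\rho'$}.

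If $\rho$ also turns at $p$, then (i) with $r$ lazy shows that the segment of $\rho$ on the other side of $p$ is essential. If $\rho'$ also turns at $w$, then (ii) shows the same for the segment of $\rho'$ on the other side of $w$. Continue in both directions for as long as possible. We obtain a common subwalk, each end of which is either a peak of $\rho'$ where $\rho$ does not turn, or a valley of $\rho$ where $\rho'$ does not turn. At its first vertex, in either case, $\rho$ enters by red and $\rho'$ by blue. At its last vertex, in either case, $\rho$ leaves by blue and $\rho'$ by red. So the routes cross, a contradiction.
\end{proof}

\begin{theorem}\label{t:g}
The map $\phi$ carries $\DKKred(H)$ isomorphically onto the set of cones of $\gfan(A)$ contained in $W_H$. These cones form a complete fan in $W_H$.
\end{theorem}

\begin{proof}
By Corollary~\ref{c:red} and Lemma~\ref{l:phi}, the cones $\phi(\sigma_K)$ form a complete fan in $W_H$, linearly isomorphic to $\DKKred(H)$. By Lemma~\ref{l:rigid} and Theorem~\ref{t:fan}, they are cones of $\gfan(A)$. Any cone of $\gfan(A)$ inside $W_H$ has a relative interior point in some $\phi(\sigma_K)$. It is then a face of $\phi(\sigma_K)$, and so is on our list.
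\end{proof}

\begin{remark}\label{r:poly}
Polytopality follows as in \cite{ABD}. Take $A=\Lambda/J$. This is a string algebra whose strings are walks of $H$ that repeat no vertex, so it has finitely many indecomposable modules \cite{BR}. For a finite-dimensional algebra with finitely many bricks, the $g$-vector fan is the normal fan of the Minkowski sum of the Harder--Narasimhan polytopes of the bricks \cite{AHIKM,Fei}. Restricting a normal fan to a subspace corresponds to projecting the polytope \cite[Lemma 7.11]{Zie}. So $\DKKred(H)$ is linearly isomorphic to the normal fan of the orthogonal projection of this sum to $W_H$.
\end{remark}

\section{The family of nested cycles $H_{c,p}$}\label{s:nested}

For $c\ge1$ and $p\ge2$, the graph $H_{c,p}$ has vertex set $\{0,\dots,c+1\}\times\ZZ/p\ZZ$. It has blue edges $(a,b)\to(a+1,b)$ for $0\le a\le c$, and red edges $(a,b)\to(a,b+1)$ for $1\le a\le c$. Its exceptional routes are $c$ red cycles and $p$ blue paths. Let $r_j$ be the number of $j$-dimensional cones of $\DKKred(H_{c,p})$.

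\begin{proposition}\label{p:series}
We have
\begin{equation}\label{e:series}
\frac1{(1-t)^p}\sum_j r_j\Bigl(\frac t{1-t}\Bigr)^j=\sum_{k\ge0}\binom{k+p-1}{p-1}^{c+1}t^k .
\end{equation}
\end{proposition}

\begin{proof}
We count multisets of $k$ pairwise compatible good routes. Such a multiset consists of a clique of non-exceptional routes with positive multiplicities, together with any number of copies of each blue path. This gives the left side.

By Proposition~\ref{p:dec}, these multisets correspond to the integer flows in $\F^+(H_{c,p})$ with $k$ units leaving the sources and with minimum zero on each cycle. Such a flow distributes $k$ units among the $p$ blue edges at each of the $c+1$ levels. These distributions are arbitrary and they determine the flow: balance fixes the red values on a cycle up to a constant, and the minimum fixes the constant. This gives the right side.
\end{proof}

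\begin{theorem}\label{t:nested}
We have $\vol\bdd(H_{c,p})=\#\vflows(H_{c,p})=\binom{(c+1)(p-1)}{p-1,\dots,p-1}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{t:vol}, we need the last nonzero $r_j$. This is the leading coefficient of the left side of \eqref{e:series}, expanded in powers of $(1-t)^{-1}$. On the right, the coefficient of $t^k$ is a polynomial in $k$ of degree $N=(c+1)(p-1)$, with leading coefficient $(p-1)!^{-(c+1)}$. Since $\sum_k k^Nt^k\sim N!\,(1-t)^{-N-1}$ as $t\to1$, the answer is $N!/(p-1)!^{c+1}$.
\end{proof}

\begin{remark}
Multiplying \eqref{e:series} by $(1-t)^{N+1}$ turns its left side into the $h$-polynomial of $\DKKred(H_{c,p})$. By MacMahon's formula \cite{Mac}, the right side becomes the descent polynomial of the words in which each of $c+1$ letters occurs $p-1$ times. For $p=2$, this is the Eulerian polynomial.
\end{remark}

\section{The mutoperhedron}\label{s:muto}

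The mutoperhedron $\mathcal M_c$ is a polytope with normal fan $\DKKred(H_{c,2})$; one exists by Remark~\ref{r:poly}. Its faces of codimension $j$ correspond to the cliques of $j$ non-exceptional routes. Those of the permutohedron $\Pi_{c+1}$ correspond to the chains of $j$ nonempty proper subsets of $\{1,\dots,c+1\}$.

\begin{theorem}\label{t:muto}
The polytopes $\mathcal M_c$ and $\Pi_{c+1}$ have equal $f$-vectors, and hence equal $h$-vectors. For $c\ge3$, they are not combinatorially isomorphic.
\end{theorem}

\begin{proof}
There are $(k+1)^{c+1}$ weakly increasing chains of $k$ subsets of $\{1,\dots,c+1\}$, since such a chain is specified by how many of its sets contain each element. The empty set and the full set can be added to any chain, just as the two blue paths can be added to any clique. So the face numbers of $\Pi_{c+1}$ also satisfy \eqref{e:series} with $p=2$. That identity determines the $r_j$, which proves the first claim.

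In $\Pi_{c+1}$, the facet indexed by a set of size $a$ meets $(2^a-2)+(2^{c+1-a}-2)$ other facets. This number is even. We find a facet of $\mathcal M_c$ for which it is odd.

Encode a good route by the binary word $x_0x_1\cdots x_c$ such that it uses the blue edges $(a,x_a)\to(a+1,x_a)$. Let $\rho=001\cdots1$, whose only red edge is $(2,0)\to(2,1)$. A crossing with $\rho$ must end at $(2,0)$ or start at $(2,1)$. A route crosses $\rho$ in the first way exactly when it leaves $(2,0)$ by blue and has used a red edge earlier, that is, when $x_2=0$ and $x_0x_1\ne00$. It crosses in the second way exactly when it enters $(2,1)$ by blue and uses a red edge later, that is, when $x_1=1$ and $x_2\cdots x_c\ne1\cdots1$.

The words compatible with $\rho$ are therefore the $2^{c-1}$ words beginning with $00$, the $2^{c-2}$ words beginning with $101$, and the two words $x_01\cdots1$. Removing $\rho$ and the two exceptional words leaves $3\cdot2^{c-2}-1$, which is odd for $c\ge3$.
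\end{proof}

\begin{example}
For $c=3$, the facet of $\rho=0011$ has five neighbours. It is the pentagon found in \cite{ABD}.
\end{example}

\begin{thebibliography}{99}
\bibitem{ABD} A.~Abram, J.~Bastidas, B.~Dequ\^ene, A.~H. Morales, G.~Park, and H.~Thomas. Flows on graphs with cycles, locally gentle algebras, and the Mutoperhedron. arXiv:2601.08150, 2026.
\bibitem{AIR} T.~Adachi, O.~Iyama, and I.~Reiten. $\tau$-tilting theory. \emph{Compos. Math.}, 150:415--452, 2014.
\bibitem{AHIKM} T.~Aoki, A.~Higashitani, O.~Iyama, R.~Kase, and Y.~Mizuno. Fans and polytopes in tilting theory I: Foundations. arXiv:2203.15213, 2022.
\bibitem{AY} T.~Aoki and T.~Yurikusa. Complete gentle and special biserial algebras are $g$-tame. \emph{J. Algebraic Combin.}, 57:1103--1137, 2023.
\bibitem{ALP} K.~K. Arnesen, R.~Laking, and D.~Pauksztello. Morphisms between indecomposable complexes in the bounded derived category of a gentle algebra. \emph{J. Algebra}, 467:1--46, 2016.
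\bibitem{BV} W.~Baldoni and M.~Vergne. Kostant partitions functions and flow polytopes. \emph{Transform. Groups}, 13:447--469, 2008.
\bibitem{Kentucky} M.~von Bell, B.~Braun, K.~Bruegge, D.~Hanely, Z.~Peterson, K.~Serhiyenko, and M.~Yip. Triangulations of flow polytopes, ample framings, and gentle algebras. \emph{Selecta Math. (N.S.)}, 30:Paper No.~55, 2024.
\bibitem{Ber25} J.~Berggren. Flows on gentle algebras. arXiv:2507.12688, 2025.
\bibitem{Ber26} J.~Berggren. On the common generalization of gentle algebras and framed directed acyclic graphs. arXiv:2605.24327, 2026.
\bibitem{BDMTY} T.~Br\"ustle, G.~Douville, K.~Mousavand, H.~Thomas, and E.~Y{\i}ld{\i}r{\i}m. On the combinatorics of gentle algebras. \emph{Canad. J. Math.}, 72:1551--1580, 2020.
\bibitem{BR} M.~C.~R. Butler and C.~M. Ringel. Auslander--Reiten sequences with few middle terms and applications to string algebras. \emph{Comm. Algebra}, 15:145--179, 1987.
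\bibitem{Car} A.~T. Carroll. Generic modules for string algebras. arXiv:1111.5064, 2011.
\bibitem{DKK} V.~I. Danilov, A.~V. Karzanov, and G.~A. Koshevoy. Coherent fans in the space of flows in framed graphs. In \emph{FPSAC 2012}, DMTCS Proc. AR, pages 481--490, 2012.
\bibitem{DIJ} L.~Demonet, O.~Iyama, and G.~Jasso. $\tau$-tilting finite algebras, bricks, and $g$-vectors. \emph{Int. Math. Res. Not.}, (3):852--892, 2019.
\bibitem{Fei} J.~Fei. Tropical $F$-polynomials and general presentations. \emph{J. Lond. Math. Soc. (2)}, 107:2079--2120, 2023.
\bibitem{GHY} R.~S. Gonz\'alez D'Le\'on, C.~R.~H. Hanusa, and M.~Yip. Permutation flows I: Triangulations of flow polytopes (research announcement). arXiv:2512.04078, 2025.
\bibitem{Mac} P.~A. MacMahon. \emph{Combinatory Analysis}. Cambridge University Press, 1915--1916.
\bibitem{MM} K.~M\'esz\'aros and A.~H. Morales. Volumes and Ehrhart polynomials of flow polytopes. \emph{Math. Z.}, 293:1369--1401, 2019.
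\bibitem{MMS} K.~M\'esz\'aros, A.~H. Morales, and J.~Striker. On flow polytopes, order polytopes, and certain faces of the alternating sign matrix polytope. \emph{Discrete Comput. Geom.}, 62:128--163, 2019.
\bibitem{PPP} Y.~Palu, V.~Pilaud, and P.-G. Plamondon. Non-kissing complexes and tau-tilting for gentle algebras. \emph{Mem. Amer. Math. Soc.}, 274(1343), 2021.
\bibitem{PS} R.~P. Stanley and A.~Postnikov. Acyclic flow polytopes and Kostant's partition function. Conference transparencies, 2000.
\bibitem{Zie} G.~M. Ziegler. \emph{Lectures on Polytopes}. Springer, 1995.
\end{thebibliography}

\end{document}
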